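\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A note on Hurwitz's problem for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hurwitz asked which numerical semigroups are Weierstrass semigroups of points on algebraic curves, and Kang, Matthews, and Peachey raised the same question for vertices of finite graphs. We study it for the Baker--Norine rank. We show that every numerical semigroup, of multiplicity $m$ and Frobenius number $F$, agrees with the Weierstrass set of a vertex of a simple graph at all integers outside the interval $(F-m,F)$. The agreement can be made exact if the semigroup has no gap in this interval, or if $F+m$ is a minimal generator. In particular, every additive structure of an Ap\'ery set is realized, as is every semigroup of maximal embedding dimension.
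\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}
The divisor theory of Baker and Norine~\cite{BN} attaches to each vertex $P$ of a finite connected graph its \textbf{Weierstrass set}
\[
H(P)=\{n\in\N : \rk(nP)>\rk((n-1)P)\},\qquad \N=\{0,1,2,\dots\}.
\]
By Riemann--Roch, the number of gaps of $H(P)$, that is, of elements of $\N\setminus H(P)$, is the genus of the graph~\cite[Lemma~4.2]{Baker}. Kang, Matthews, and Peachey~\cite[Section~4]{KMP} asked for an analogue of Hurwitz's realization problem for graphs, and Borz\`i~\cite[Section~5]{Borzi} asked for a description of all the sets $H(P)$. We consider the following form of the problem.

\begin{question}[Hurwitz's problem for graphs]\label{q}
Which numerical semigroups are Weierstrass sets of vertices of finite graphs?
\end{question}

For a cofinite set $S\subsetneq\N$ containing $0$ we put $S_+=S\setminus\{0\}$. The least element of $S_+$ is the multiplicity of $S$, and the largest gap is its Frobenius number. Our main result applies to every numerical semigroup.

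\begin{maintheorem}
Let $S\neq\N$ be a numerical semigroup of multiplicity $m$ and Frobenius number $F$. There is a simple graph with a vertex $P$ such that $H(P)$ is a numerical semigroup which agrees with $S$ outside the open interval $(F-m,F)$. One can achieve $H(P)=S$ in each of the following cases.
\begin{enumerate}
\item The difference $d$ of the two largest gaps of $S$ satisfies $d+S_+\subseteq S$.
\item The integer $F+m$ is a minimal generator of $S$.
\end{enumerate}
\end{maintheorem}

Thus, at most one gap in each residue class modulo $m$ needs to be changed, however large the genus is. This falls short of a complete answer to Question~\ref{q}, because we do not decide whether the interval $(F-m,F)$ can always be matched as well.

The construction uses only a small part of the semigroup property. Let $m\geq 1$, and let $S\subsetneq\N$ be a cofinite set containing $0$, with largest gap $F$. We call $S$ \textbf{$m$-admissible} if
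\begin{enumerate}
\item[(A1)] every element of $S_+$ is at least $m$, and $m+S_+\subseteq S$;
\item[(A2)] $F$ is not a sum of two elements of $S$;
\item[(A3)] every integer strictly between $F-m$ and $F$ lies in $S$.
\end{enumerate}
We do not require that $m\in S$.

\begin{theorem}\label{thm:adm}
Every $m$-admissible set is the Weierstrass set of a vertex of a simple graph.
\end{theorem}

\subsection{Context from algebraic geometry}
The problem for curves goes back to Hurwitz~\cite{Hurwitz}. Buchweitz~\cite{Buchweitz} found the first semigroup that occurs on no smooth curve, by counting sums of gaps. Torres~\cite{Torres} used double covers to give symmetric semigroups that do not occur. These fall under case~(1) of the Main Theorem, so our graphs cannot all be obtained by degenerating pointed curves with the given semigroup. The proofs below are combinatorial.

\subsection{Related results}
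The closest earlier work is that of Borz\`i~\cite{Borzi}. He solved the realization problem for a second analogue of the Weierstrass semigroup, defined by pole orders of functions, whose number of gaps need not equal the genus. For $H(P)$ he proved that a cofinite set $\{0=s_0<s_1<\cdots\}$ occurs on a simple graph whenever the differences $s_{k+1}-s_k$ are nonincreasing~\cite[Theorem~C]{Borzi}. This covers the Arf semigroups, all of which fall under case~(2) above. Pflueger~\cite{Pflueger} described the corresponding rank conditions on marked chains of cycles.

Several of our tools are familiar. Tracking how many chips cross a cycle is the method of~\cite{CDPR,Pflueger}. Twice-marked banana graphs are studied in~\cite{PS}, and the effect of pendant cycles on ranks is studied in~\cite{AC}. The main new ingredient is a parallel arrangement of long edges, which deals out the chips of $nP$ to a collection of small graphs in the order of the residues modulo $m$.

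\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the divisor theory that we need. In Section~\ref{sec:reduction} we use Riemann--Roch to reduce Theorem~\ref{thm:adm} to two rank computations in the range $n<F/2$. In Section~\ref{sec:bodies} we attach a graph to each pair of residues with sum $F$ modulo $m$. These graphs are assembled in Section~\ref{sec:assembly}, where Theorem~\ref{thm:adm} is proved. In Section~\ref{sec:semigroups} we deduce the Main Theorem and record some families of semigroups that are realized exactly.

\section{Divisor theory on metric graphs}\label{sec:prelim}

All metric graphs are compact and connected, and come with a loopless model. For a piecewise linear function $\varphi$ with integer slopes, the coefficient of $\dv\varphi$ at a point is the sum of the outgoing slopes there. Two divisors are equivalent if they differ by some $\dv\varphi$. A divisor is \textbf{winnable} if it is equivalent to an effective one. We have $\rk(D)\geq r$ if $D-E$ is winnable for all effective $E$ of degree $r$, and $\rk(D)=-1$ if $D$ is not winnable. The canonical divisor is $K_\Gamma=\sum_x(\val(x)-2)x$. We write $t^+=\max(t,0)$.

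\begin{theorem}[Riemann--Roch, \cite{BN,GK,MZ}]
On a metric graph $\Gamma$ of genus $g$, every divisor $D$ satisfies $\rk(D)-\rk(K_\Gamma-D)=\deg D-g+1$.
\end{theorem}

\begin{theorem}[Luo \cite{Luo}; see {\cite[Section~2.3]{CDPR}}]\label{thm:luo}
Let $\mathcal A\subset\Gamma$ be a finite set such that each component of $\Gamma\setminus\mathcal A$ has contractible closure. If $D-E$ is winnable for every effective $E$ of degree $r$ supported on $\mathcal A$, then $\rk(D)\geq r$.
\end{theorem}

A divisor on a loopless finite graph has the same rank as on the associated metric graph with unit edge lengths~\cite[Theorem~1.3]{HKN}. It therefore suffices to construct metric graphs with rational edge lengths. After rescaling, all lengths are integers greater than $1$, and subdividing into unit edges gives a simple graph.

\subsection{Potentials}
Let $\varphi$ be a real function on the vertices, and let $vw$ be an edge of length $\ell$. Put $x=(\varphi(v)-\varphi(w))/\ell$. We say that $v$ \textbf{sends} $\lceil x\rceil$ chips along this edge and that $w$ \textbf{receives} $\lfloor x\rfloor$ chips along it. These numbers may be negative, and receiving $k$ chips is the same as sending $-k$. For a divisor $D$ supported on the vertices, we call $\varphi$ a \textbf{solution} for $D$ if each vertex $v$ sends at most $D(v)$ chips in total.

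\begin{lemma}\label{lem:potential}
A divisor $D$ supported on the vertices is winnable if and only if it has a solution. Every solution satisfies $|\varphi(v)-\varphi(w)|\leq\ell\sum_x D(x)^+$ on each edge $vw$ of length $\ell$.
\end{lemma}

\begin{proof}
If $D+\dv\varphi\geq0$, then $\varphi$ is convex on each edge. Its outgoing slope at $v$ along $vw$ is thus at most $-\lceil(\varphi(v)-\varphi(w))/\ell\rceil$, so $\varphi$ restricts to a solution. Conversely, a solution extends convexly over each edge using the integer slopes adjacent to its average slope, and the extension satisfies $D+\dv\varphi\geq0$.

For the bound, suppose that $\varphi(v)>\varphi(w)$, and add up the chips sent by all vertices $x$ with $\varphi(x)\geq\varphi(v)$. Each edge contributes a nonnegative amount, and the total is at most $\sum_xD(x)^+$.
\end{proof}

\subsection{Reduced divisors and yields}
The \textbf{yield} of $D$ at a point $O$ is
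\[
y_O(D)=\max\{k\in\mathbb Z: D-kO\text{ is winnable}\}.
\]
It is the coefficient of $O$ in the $O$-reduced divisor equivalent to $D$. Reducedness is tested by Dhar's burning algorithm~\cite{Dhar,Luo}. A fire spreads from $O$, and passes a point $x$ once it has arrived from more than $D(x)$ directions. A divisor that is effective away from $O$ is $O$-reduced exactly when everything burns.

Suppose that $\Gamma$ is the union of subgraphs $\Gamma_1$ and $\Gamma_2$ meeting only at $O$. Extending functions by constants shows that equivalences on $\Gamma_i$ hold on $\Gamma$. For divisors $D_i$ on $\Gamma_i$ we have
\begin{equation}\label{eq:glue}
D_1+D_2\text{ is winnable on }\Gamma\iff D_2+y_O(D_1)\,O\text{ is winnable on }\Gamma_2 .
\end{equation}
Also $K_\Gamma=K_{\Gamma_1}+K_{\Gamma_2}+2O$.

A \textbf{link} is a cycle formed by two unit edges between vertices $x$ and $x'$. It satisfies $2x\sim2x'$ and $y_{x'}(kx)=2\lfloor k/2\rfloor$ for all $k\in\mathbb Z$. If a link is attached to a graph only at $x'$, we call it \textbf{pendant}, with \textbf{tip} $x$. By \eqref{eq:glue}, subtracting the tip then has the same effect on winnability as subtracting $2x'$.

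An effective divisor $D$ is \textbf{rigid} if it is equivalent to no other effective divisor. This holds whenever the complement of its support is connected and $D(x)<\val(x)$ on the support. Indeed, if $D+\dv\varphi\geq 0$, then the boundary of the set where $\varphi$ is maximal lies in the support of $D$, and the two hypotheses force this set to be the whole graph.

\section{Reduction to the range $n<F/2$}\label{sec:reduction}

If $S$ is $m$-admissible with $m\leq2$, then the differences of consecutive elements of $S$ are nonincreasing, and Theorem~\ref{thm:adm} follows from \cite[Theorem~C]{Borzi}. \emph{Until the end of Section~\ref{sec:assembly} we fix an $m$-admissible set $S$ with $m\geq3$, having $g$ gaps and largest gap $F$.}

By (A3), both $F-m+1$ and $F-m+2$ lie in $S$. Since $1\notin S$, condition (A1) gives $F\geq2m-1$. In particular, every integer $n<F/2$ satisfies $n\leq F-m$. For $n\geq0$ put
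\[
\nu(n)=\#\bigl(S\cap[1,n]\bigr),\qquad \nu^*(n)=\#\{x\in[1,n]\cap\mathbb Z: F-x\notin S\}.
\]
Both functions vanish for $n<m$.

\begin{lemma}\label{lem:half}
Let $P$ be a point of a metric graph $\Gamma$ of genus $g$. Suppose that $K_\Gamma\sim Z+(F-1)P$ with $Z$ effective, that $Z-P$ is not winnable, and that
\[
\rk(nP)=\nu(n),\qquad \rk(Z+nP)=\nu^*(n)\qquad\text{for }m-1\leq n<F/2 .
\]
Then $H(P)=S$.
\end{lemma}

\begin{proof}
By monotonicity of the rank, the two formulas hold for all $0\leq n<F/2$. Let $F/2\leq n\leq F$. Then $-1\leq F-1-n<F/2$, so $\rk(K_\Gamma-nP)+1$ is the number of gaps of $S$ exceeding $n$. Riemann--Roch gives $\rk(nP)=\nu(n)$. Hence $H(P)$ and $S$ agree on $[0,F]$, and this accounts for all $g$ gaps of $H(P)$.
\end{proof}

We next split $\nu$ and $\nu^*$ according to residues. A \textbf{class} is an orbit $\alpha=\{i,j\}$ of the involution $x\mapsto F-x$ on residues modulo $m$, where $0\leq i\leq j<m$. It is a \textbf{pair} if $i<j$ and a \textbf{singleton} if $i=j$. Write
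\[
F=\sigma m+i+j .
\]
Since $F\geq 2m-1$, we have $\sigma\geq1$. The \textbf{members} of $\alpha$ are the integers $\lambda(0)<\dots<\lambda(C)$ in $[0,F]$ with residue $i$ or $j$. Here $C=2\sigma+1$ for a pair and $C=\sigma$ for a singleton, and $\lambda(u)+\lambda(C-u)=F$. We add a subscript $\alpha$ when needed.

List the members of $\alpha$ lying in $[m,F-m]$ in increasing order, and write $1$ for an element of $S$ and $0$ for a gap. This gives a word $W$, of length $2\sigma-2$ for a pair and $\sigma-1$ for a singleton. By (A1),
\[
W=0^a(10)^\gamma1^b,
\]
where $a$ is the number of leading zeros, $b$ is the number of trailing ones, and $\gamma=0$ for a singleton. Moreover $b\leq a$. Otherwise the $(a+1)$st letters from the two ends would both be $1$, contrary to (A2).

For a word $U$, let $U(x)$ be the number of ones among its first $x$ letters. Let $U^*$ be obtained by reversing $U$ and exchanging $0$ with $1$, so that $W^*=0^b(10)^\gamma1^a$. Define
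\[
\bigl(\nu_\alpha(u),\nu^*_\alpha(u)\bigr)=
\begin{cases}
\bigl(W(u-1),W^*(u-1)\bigr)&\text{for a pair and }1\leq u\leq\sigma,\\
\bigl(W(u),W^*(u)\bigr)&\text{for a singleton and }0\leq u<\sigma/2.
\end{cases}
\]
We say that these values of $u$ are \textbf{in range}. For $-1\leq n\leq F$, let $u_\alpha(n)+1$ be the number of members of $\alpha$ that are at most $n$. Then $\sum_\alpha(u_\alpha(n)+1)=n+1$. If $m-1\leq n<F/2$, then each $u_\alpha(n)$ is in range, and
\begin{equation}\label{eq:split}
\nu(n)=\sum_\alpha\nu_\alpha(u_\alpha(n)),\qquad \nu^*(n)=\sum_\alpha\nu^*_\alpha(u_\alpha(n)).
\end{equation}

\section{The graph of a class}\label{sec:bodies}

To each class we attach a metric graph with an input and an output. When $u$ chips are placed at the input, about $2\nu_\alpha(u)$ of them can reach the output, and two chips at the output pay for one antichip at any vertex of the part of the graph that we call its core.

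\subsection{Auxiliary results}
A \textbf{banana with $\kappa$ rungs} has vertices $R,\bar R,M$, unit edges $RM$ and $\bar RM$, and $\kappa\geq 0$ further edges joining $R$ to $\bar R$, called rungs. Let $x\mapsto\bar x$ be the reflection that exchanges $R$ with $\bar R$ and reverses each rung. Then $2M\sim x+\bar x$ for all $x$. So $2M$ has positive rank, and the canonical divisor is equivalent to $(2\kappa-2)M$.

Suppose that all rungs have length at least $L$. For an integer $0\leq t\leq L$, firing $R$ gives
\begin{equation}\label{eq:banana}
(\kappa+t)R\sim tM+D_t ,
\end{equation}
where $D_t$ is the sum, over all rungs, of the point at distance $t$ from $R$. The burning algorithm shows that $D_t$ is $M$-reduced. Hence
\begin{equation}\label{eq:bananayield}
y_M(xR)=(x-\kappa)^+\qquad\text{for }0\leq x\leq\kappa+L .
\end{equation}
If all rungs have length exactly $L$, then $D_t$ is also rigid.

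Now let $U=0^a(10)^\gamma1^b$ with $a\geq b\geq1$, and put $L=2\gamma+2$. Take a banana with $b-1$ rungs of length $L$ and $a-b$ rungs of length $L+1$. Join $M$ to a new vertex $O$ by a link, and attach $\gamma$ pendant links at $O$. Call the result $\Theta(U)$. It has genus $a+\gamma$, and $2O$ has positive rank on it. Let $Y$ be the sum, over the rungs of length $L+1$, of the point at distance $1$ from $R$. We regard these points as vertices. The divisor $Y$ is rigid, so $Y-R$ is not winnable.

\begin{lemma}\label{lem:theta}
The following hold on $\Theta(U)$.
\begin{enumerate}
\item For $0\leq x\leq a+2\gamma$, the divisor $xR-2U(x)O$ is winnable, and $y_O(xR-E)=0$ for some sum $E$ of $U(x)$ vertices.
\item For $0\leq x\leq|U|$, the divisor $Y+xR-2U^*(x)O$ is winnable, and $y_O(Y+xR-E)=0$ for some sum $E$ of $U^*(x)$ vertices.
\item $K_{\Theta(U)}\sim Y+|U|R-2O$.
\end{enumerate}
\end{lemma}

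\begin{proof}
In (1), formula \eqref{eq:bananayield} gives $y_O(xR)=2\lfloor(x-a+1)^+/2\rfloor=2U(x)$. Since $U(x)\leq\gamma$, we may take for $E$ the tips of $U(x)$ pendant links.

For (2), note that $Y+xR$ is $M$-reduced on the banana when $x\leq b-1$. For $0\leq t\leq L$ we have
\[
Y+(b-1+t)R\sim tM+D'_t ,
\]
where $D'_t$ has one chip on every rung, at distance $L-t$ from $\bar R$. The divisor $D'_t$ is $M$-reduced. So for $x\leq b+2\gamma$ the argument for (1) applies. For $x=b+2\gamma+z$ with $1\leq z\leq a$, we have $U^*(x)=\gamma+z$ and
\[
Y+xR\sim LM+(a-1)\bar R+(z-1)R\sim2(\gamma+z)O+(a-z)\bar R .
\]
In this case let $E$ be $zR$ plus the tips of all the pendant links.

Taking $z=a$ gives $Y+|U|R\sim2(a+\gamma)O$. The canonical divisor is equivalent to $(2a+2\gamma-2)O$, and (3) follows.
\end{proof}

\subsection{Bodies}
A pair is called \textbf{exceptional} if its word is $0^a1^a$ with $a$ odd.

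For each class we construct a metric graph $B$, its \textbf{body}, with an input vertex $V$ and an output vertex $O$. For a pair, $V$ lies on exactly two edges, called \textbf{long}. They end at distinct vertices $R_1,R_2$, both different from $O$, and their lengths exceed a rational parameter $\ell$ by fixed nonnegative rational amounts. Deleting $V$ and the long edges leaves a connected graph that does not depend on $\ell$, the \textbf{core} of $B$. For a singleton there is no parameter, and the core is all of $B$.

\begin{proposition}\label{prop:body}
For every class there are a body $B$ and an effective divisor $Z_\alpha$ on the vertices of its core such that the following hold for all large $\ell$. Here $(X,\mu)$ stands for either $(0,\nu_\alpha)$ or $(Z_\alpha,\nu^*_\alpha)$, and $u$ is in range.
\begin{enumerate}
\item[(B1)] The genus of $B$ is the number of zeros in $W$, increased by $1$ for a pair, and $K_B\sim Z_\alpha+(C-1)V-2O$.
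\item[(B2)] If $E$ is a sum of $d\leq F$ core vertices, then $X+uV-E+2(d-\mu(u))O$ is winnable.
\item[(B3)] If the class is not exceptional, then $y_O(X+uV-E)\leq0$ for some sum $E$ of $\mu(u)$ core vertices.
\item[(B4)] If the class is exceptional, then $X=0$ and $\mu(u)=0$, and $B$ has a pendant link whose tip $A$ satisfies
\[
y_O(uV)\leq1,\qquad y_O(uV-A)\leq-1 .
\]
Moreover, $uV-E-2d'A+2(d+d')O$ is winnable for $E$ as in \textup{(B2)} and $0\leq d'\leq F$.
\item[(B5)] We have $y_O(Z_\alpha-V)\leq0$, with strict inequality for a pair.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. Whenever $a=b$ we take $Z_\alpha=0$. Then $W^*=W$, so the two choices of $(X,\mu)$ coincide, and (B5) holds for reasons of degree.

\subsubsection{Singletons}
If $W$ is empty, let $B$ be the single point $V=O$. If $a=b\geq1$, let $B=\Theta(W)$ and $V=R$. If $a>b$, let $B=\Theta(W1)$, $V=R$, and $Z_\alpha=Y+R$, where $W1$ is $W$ followed by a $1$. Note that $(W1)^*=0W^*$ and that $u\leq(a+b)/2\leq a$. Properties (B1)--(B3) follow from Lemma~\ref{lem:theta}, because $2O$ has positive rank. Property (B5) follows from (B3) with $u=0$.

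\subsubsection{First family: pairs with $a>b$}
To the vertex $R$ of $\Theta(W1)$ attach a cycle $R,R_1,V,R_2$. The edges $RR_1$ and $RR_2$ have length $1$, and $VR_1$ and $VR_2$ have lengths $\ell$ and $\ell+1/\sigma$. Put $Z_\alpha=Y+R_1$.

Identify the cycle with $\mathbb R/(2\ell+2+1/\sigma)\mathbb Z$ so that $R=0$, $R_1=1$, and $V=\ell+1$. In this group twice $V$ is $-1/\sigma$, and small odd multiples of $V$ are far from $0$. So on the cycle, for $1\leq u\leq\sigma$,
\[
y_R(uV)=u-1,\qquad y_R(R_1+uV)=u,\qquad y_R(R_1-V)=-1,
\]
while $R_1+2\sigma V\sim(2\sigma+1)R$. The word $W1$ has length $2\sigma-1$, so the last relation and Lemma~\ref{lem:theta}(3) give (B1).

We have $u-1\leq|W|/2\leq a+\gamma$ and $(W1)^*(u)=W^*(u-1)$. Hence (B3) follows from the first two yields and Lemma~\ref{lem:theta}(1),(2). The third yield gives (B5), because $Y-R$ is not winnable.

For (B2), write $E=E_1+E_2$, where $E_1$ is the part on $\{R_1,R_2\}$ and has degree $d_1$. The divisors
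\[
uV-E_1-(u-1-d_1)R\qquad\text{and}\qquad R_1+uV-E_1-(u-d_1)R
\]
have degree $1$ on the cycle, so they are winnable. The divisor $2dO-d_1R-E_2$ is winnable since $2O$ has positive rank. Adding the winnable divisor from Lemma~\ref{lem:theta}(1) with $x=u-1$, or from Lemma~\ref{lem:theta}(2) with $x=u$, proves (B2).

\subsubsection{Second family: pairs with $a=b$ even}\label{sec:second}
Here $\sigma=a+\gamma+1$. We use the same cycle, now with both long edges of length $\ell$. Then $2V\sim2R$ and $y_R(uV)=2\lfloor u/2\rfloor$.

If $a\geq2$, attach the cycle to $\Theta(W)$ at $R$. Properties (B1) and (B2) follow as in the first family. Put $x=2\lfloor u/2\rfloor$. Since $a$ is even and $u\leq a+\gamma+1$, we have $x\leq a+2\gamma$ and $W(x)=W(u-1)$. So Lemma~\ref{lem:theta}(1) gives (B3).

If $a=0$, put $O=R$ and attach $\gamma$ pendant links there. Then $2O$ has positive rank on $B$, $K_B=2\gamma O$, and $\nu_\alpha(u)=\lfloor u/2\rfloor\leq\gamma$. This gives (B1) and (B2). For (B3), let $E$ consist of the tips of $\nu_\alpha(u)$ pendant links.

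\subsubsection{Third family: pairs with $a=b$ odd}
Write $a=2\kappa+1$, so that $\sigma=2\kappa+\gamma+2$ and $\nu_\alpha(u)=\lfloor(u-a)^+/2\rfloor$. For $k=1,2$ take a banana with vertices $R_k,\bar R_k,M_k$ and $\kappa$ rungs of length $\gamma+1$. Join $V$ to $R_1$ and $R_2$ by long edges of lengths $\ell_1=\ell+2/\sigma$ and $\ell_2=\ell$. Join $M_1$ and $M_2$ to a new vertex $J$ by unit edges, and call the resulting graph $B'$.

To obtain $B$, first attach a pendant link with tip $A$ at $M_1$. If $\gamma=0$, put $O=J$. If $\gamma\geq1$, join $J$ to a new vertex $O$ by a link and attach $\gamma-1$ pendant links at $O$. The genus of $B$ is $a+\gamma+1$.

\begin{figure}[ht]
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.2pt},scale=0.95]
\node[v,label=left:{\small $V$}] (V) at (0,0) {};
\node[v,label=above:{\small $R_1$}] (R1) at (4,1.5) {};
\node[v,label=below:{\small $\bar R_1$}] (S1) at (4,0.65) {};
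\node[v,label=right:{\small $M_1$}] (M1) at (5.2,1.1) {};
\node[v,label=below:{\small $R_2$}] (R2) at (4,-1.5) {};
\node[v,label=above:{\small $\bar R_2$}] (S2) at (4,-0.65) {};
\node[v,label=right:{\small $M_2$}] (M2) at (5.2,-1.1) {};
\node[v,label=above:{\small $A$}] (A) at (5.2,1.9) {};
\node[v,label=left:{\small $J$}] (J) at (6.2,0) {};
\node[v,label=below:{\small $O$}] (O) at (7.2,0) {};
\node[v] (T) at (8.2,0) {};
\draw[dashed] (V)--node[above]{\small $\ell_1$}(R1);
\draw[dashed] (V)--node[below]{\small $\ell_2$}(R2);
\draw (R1)--(M1)--(S1) (R2)--(M2)--(S2) (M1)--(J)--(M2);
\foreach \p/\q in {R1/S1,R2/S2,M1/A,J/O,O/T}
 {\draw (\p) to[bend left] (\q); \draw (\p) to[bend right] (\q);}
\end{tikzpicture}
\caption{A body in the third family, with $\kappa=\gamma=2$. The long edges are dashed.}
\end{figure}

For (B1), consider the function that is constant on the pendant links and decreases with the following slopes:
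\[
\begin{array}{c|c|c|c|c|c|c}
O\to J&J\to M_1&J\to M_2&M_k\to R_k&M_k\to\bar R_k&\bar R_k\to R_k&R_k\to V\\ \hline
\gamma&\gamma&\gamma+2&\gamma+2&1&1&\sigma
\end{array}
\]
It is well defined because the rungs have length $\gamma+1$ and $\sigma\ell_1=\sigma\ell_2+2$. Adding its divisor to $K_B+2O$ gives $2\sigma V$, as required.

For (B2), let $s=\lfloor(u-1)/2\rfloor$, so that $(s-\kappa)^+=\nu_\alpha(u)$. On the core, the edges $M_kJ$ are bridges, $2O$ has positive rank, and $2A\sim2O$. By \eqref{eq:bananayield}, the divisor
\[
sR_1+sR_2-E-2d'A+2\bigl(d+d'-\nu_\alpha(u)\bigr)O
\]
therefore has a solution $\varphi$ on the core. By Lemma~\ref{lem:potential}, $|\varphi(R_1)-\varphi(R_2)|$ is bounded independently of $\ell$. Put $\varphi(V)=\max_k(\varphi(R_k)+s\ell_k)$. For large $\ell$, each $R_k$ receives $s$ chips from $V$, and $V$ sends at most $2s+1\leq u$. This proves (B2) and the last assertion of (B4).

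For the upper bounds we claim that, on $B'$,
\begin{equation}\label{eq:claim}
y_J(uV-eM_1)\leq(u-a)^+-e\qquad\text{for }e\in\{0,2\}.
\end{equation}
Suppose not. Let $\varphi$ be a solution for $uV-eM_1-vJ$, where $v=(u-a)^+-e+1$, and now put $s=\lfloor u/2\rfloor$. Again $|\varphi(R_1)-\varphi(R_2)|$ is bounded. If one $R_k$ received more than $s$ chips from $V$, then for large $\ell$ the vertex $V$ would send at least $2s+2>u$. So each receives at most $s$.

Since $s\leq\sigma/2\leq\kappa+\gamma+1$, formula \eqref{eq:bananayield} shows that $M_1$ sends at most $(s-\kappa)^+-e$ chips to $J$, and $M_2$ sends at most $(s-\kappa)^+$. Thus $v\leq2(s-\kappa)^+-e$. This is possible only if $u=2s>2\kappa$ and all the preceding bounds are equalities. In that case both long edges have slope exactly $s$, and the edges $M_1J$ and $M_2J$ have slopes exactly $s-\kappa-e$ and $s-\kappa$. The divisor $D_{s-\kappa}$ in \eqref{eq:banana} is rigid, so $\varphi(R_k)-\varphi(M_k)$ does not depend on $k$. Computing $\varphi(V)-\varphi(J)$ along the two routes gives $s\ell_1-e=s\ell_2$. Hence $e=2s/\sigma\in(0,1]$, a contradiction. This proves \eqref{eq:claim}.

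If $\gamma=0$, then $u\leq a+1$, and \eqref{eq:claim} gives the rest of (B4). If $\gamma\geq1$, then $\nu_\alpha(u)\leq\gamma$. Take $E=0$ when $\nu_\alpha(u)=0$. Otherwise let $E$ consist of $A$ and the tips of $\nu_\alpha(u)-1$ pendant links at $O$. The link from $J$ to $O$ rounds the yield down to an even number, so \eqref{eq:claim} gives (B3). This completes the proof of Proposition~\ref{prop:body}. \qed

\section{Admissible sets via long edges}\label{sec:assembly}

\subsection{Gluing the bodies}
Begin with one link, the \textbf{initial link}, and call one of its vertices $Q$. Glue the output of every non-exceptional body to $Q$. Arrange the exceptional bodies in a chain, gluing the output of the first to $Q$ and the output of each later one to the vertex $A$ of its predecessor. Call the resulting graph $\Gamma^\circ$. Its \textbf{core} is the union of the initial link and the cores of the bodies, and is connected. Let $x_0$ be the vertex $A$ of the last exceptional body, or $Q$ if there are none. Put $Z=\sum_\alpha Z_\alpha$ and
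\[
\mathbf V(n)=\sum_\alpha u_\alpha(n)V_\alpha .
\]

\begin{lemma}\label{lem:circ}
Suppose that all the parameters $\ell_\alpha$ are large. Let $m-1\leq n<F/2$, and let $(X,\mu)$ be $(0,\nu)$ or $(Z,\nu^*)$. The following hold on $\Gamma^\circ$.
\begin{enumerate}
\item If $E$ is a sum of $d\leq F$ core vertices, then $X+\mathbf V(n)-E+2(d-\mu(n))Q$ is winnable.
\item There is a sum $E$ of $\mu(n)$ core vertices such that $X+\mathbf V(n)-E-x_0$ is not winnable.
\item The divisor $Z+\mathbf V(-1)$ is not winnable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), distribute the points of $E$ among the bodies and the initial link. Each point on the initial link costs two chips at $Q$. Applying the last assertion of (B4) along the chain, starting from its far end, shows that the same is true of each point on an exceptional body. The remaining bodies are covered by (B2). Now add, using \eqref{eq:split}.

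For (2), let $E$ be the sum of the divisors given by (B3). Each non-exceptional body then has yield at most $0$ at $Q$, which settles the case $x_0=Q$. Otherwise, by (B4), the last exceptional body has negative yield at its output. This leaves a debt at the vertex $A$ of its predecessor. By \eqref{eq:glue} and induction, the whole chain has negative yield at $Q$.

For (3), note that $\mathbf V(-1)=-\sum_\alpha V_\alpha$. There are at most two singletons and $m\geq3$, so some class is a pair. The assertion follows from (B5) and \eqref{eq:glue}.
\end{proof}

\subsection{Choosing the lengths}
Let $N$ be a large integer. From now on $O(1)$ denotes a quantity bounded in terms of $S$ alone. For a class $\alpha=\{i,j\}$ put
\[
(\delta_\alpha,\ell_\alpha)=
\begin{cases}
\bigl((j-i)N,\ (N^2-C_\alpha(j-i)N)/\sigma_\alpha\bigr)&\text{for a pair},\\
\bigl(N^2/\sigma_\alpha,\ 0\bigr)&\text{for a singleton}.
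\end{cases}
\]
Thus $C_\alpha\delta_\alpha+\sigma_\alpha\ell_\alpha=N^2$. We use $\ell_\alpha$ as the parameter in the body of each pair. For $u\in\mathbb Z$ set
\[
\tau_\alpha(u)=u\delta_\alpha+\lfloor u/2\rfloor\ell_\alpha ,
\]
and write $\tau(n)=\tau_\alpha(u)$ when $n=\lambda_\alpha(u)$.

\begin{lemma}\label{lem:order}
Let $0\leq n<n'\leq F$ with $n\leq F-m$ and $n'\geq m$. For large $N$ we have $\tau(n')-\tau(n)\geq N/F$.
\end{lemma}

\begin{proof}
For every class, including the singletons, the definitions give
\begin{equation}\label{eq:tau}
\tau(sm+i)=\frac s\sigma N^2-\frac s\sigma(j-i)N,\qquad
\tau(sm+j)=\frac s\sigma N^2+\Bigl(1-\frac s\sigma\Bigr)(j-i)N .
\end{equation}
Write $F=qm+f$ with $0\leq f<m$. The involution $x\mapsto F-x$ reverses the interval of residues $[0,f]$, on which $\sigma=q$. It also reverses $[f+1,m-1]$, on which $\sigma=q-1$. The translates of these intervals by multiples of $m$ cut $[0,F]$ into blocks. On successive blocks the coefficient of $N^2$ in \eqref{eq:tau} takes the values
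\[
\frac0q=\frac0{q-1}<\frac1q<\frac1{q-1}<\dots<\frac{q-1}q<\frac{q-1}{q-1}=\frac qq ,
\]
where the terms with denominator $q-1$ are omitted if $f=m-1$. The value $0$ is taken exactly on $[0,m-1]$, and the value $1$ exactly on $[F-m+1,F]$.

By hypothesis, $n$ and $n'$ do not both lie in one of these two intervals. So either the coefficient of $N^2$ is strictly larger for $n'$, or $n$ and $n'$ lie in one block with $0<s<\sigma$. Along such a block the coefficient of $N$ in \eqref{eq:tau} increases strictly, through multiples of $1/\sigma$.
\end{proof}

Let $\Gamma$ be obtained from $\Gamma^\circ$ by joining a new vertex $P$ to each $V_\alpha$ by one edge. By (B1), the genus of $\Gamma$ is the number of classes, plus the number of pairs, plus the number of gaps in $[m,F-m]$. The first two terms add up to $m$, and the other gaps of $S$ are $1,\dots,m-1$ and $F$. So $\Gamma$ has genus $g$.

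\begin{lemma}\label{lem:canonical}
The edges $PV_\alpha$ can be given rational lengths $\delta'_\alpha=\delta_\alpha+O(1)$ such that $K_\Gamma\sim Z+(F-1)P$.
\end{lemma}

\begin{proof}
By (B1) and the gluing formula for canonical divisors, there is a function $\psi$ on $\Gamma^\circ$ with $\psi(Q)=0$ and
\[
K_{\Gamma^\circ}+\dv\psi=Z+\sum_\alpha(C_\alpha-1)V_\alpha .
\]
It is linear on edges, with integer slopes that are bounded by Lemma~\ref{lem:potential}. So $\psi=O(1)$ on the core. For a pair, the two slopes leaving $V_\alpha$ add up to $2\sigma_\alpha$, and they are equal once $N$ is large. Hence $\psi(V_\alpha)=-\sigma_\alpha\ell_\alpha+O(1)$ for every class.

Put $\delta'_\alpha=(N^2+\psi(V_\alpha))/C_\alpha$, and extend $\psi$ linearly by $\psi(P)=-N^2$. Its slope from $P$ to $V_\alpha$ is $C_\alpha$. Therefore
\[
K_\Gamma+\dv\psi=Z+\Bigl(\sum_\alpha(C_\alpha+1)-2\Bigr)P=Z+(F-1)P .\qedhere
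\]
\end{proof}

\subsection{Distributing the chips}
We fix the lengths of Lemma~\ref{lem:canonical}. The next statement says that, as far as the core is concerned, $n$ chips at $P$ act as the divisor $\mathbf V(n)$.

\begin{proposition}\label{prop:transfer}
Let $N$ be large, let $D\leq Z$ be supported on the core vertices, and let $n=-1$ or $m-1\leq n<F/2$. If $D+nP$ is winnable on $\Gamma$, then $D+\mathbf V(n)$ is winnable on $\Gamma^\circ$. The converse holds when $n\geq m$.
\end{proposition}

\begin{proof}
Write $u_\alpha=u_\alpha(n)$. We normalize all solutions by $\varphi(Q)=0$, so that they are $O(1)$ on the core by Lemma~\ref{lem:potential}. We write $x\ll y$ to mean $y-x\geq N/(2F)-O(1)$.

Let $\varphi$ be a solution for $D+nP$ on $\Gamma$, and put $t=\varphi(P)$. We first claim that if $t\gg\tau_\alpha(u_\alpha)$, then $P$ sends at least $u_\alpha+1$ chips towards $V_\alpha$. For a singleton this holds because $\varphi(V_\alpha)=O(1)$. For a pair, suppose that $P$ sends at most $u_\alpha$. Then
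\[
\varphi(V_\alpha)\geq t-u_\alpha\delta'_\alpha\gg\lfloor u_\alpha/2\rfloor\ell_\alpha .
\]
So $V_\alpha$ sends at least $2\lfloor u_\alpha/2\rfloor+2>u_\alpha$ chips along its long edges, while it receives at most $u_\alpha$ from $P$. This contradiction proves the claim.

By Lemma~\ref{lem:order}, or directly when $n=-1$, we have
\[
\min_\alpha\tau_\alpha(u_\alpha+1)-\max_\alpha\tau_\alpha(u_\alpha)\geq N/F .
\]
If $t$ were at least the average of this minimum and this maximum, then by the claim $P$ would send at least $\sum_\alpha(u_\alpha+1)=n+1$ chips. Hence $t\ll\tau_\alpha(u_\alpha+1)$ for all $\alpha$.

For a singleton it follows that $V_\alpha$ receives at most $u_\alpha$ chips from $P$. Consider a pair for which $V_\alpha$ sends more than $u_\alpha$ chips along its long edges, and put $s=\lfloor(u_\alpha+1)/2\rfloor$. Then $V_\alpha$ receives at least $u_\alpha+1$ chips from $P$, so
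\[
\varphi(V_\alpha)\leq t-(u_\alpha+1)\delta'_\alpha\ll s\ell_\alpha .
\]
Thus $R_1$ and $R_2$ each receive at most $s-1$ chips from $V_\alpha$. Replace $\varphi(V_\alpha)$ by the least value for which both receive at least $s-1$. Now $V_\alpha$ sends $s-1$ chips along one long edge and at most $s$ along the other, and $2s-1\leq u_\alpha$. After these changes, $\varphi$ is a solution for $D+\mathbf V(n)$ on $\Gamma^\circ$.

Conversely, let $n\geq m$ and let $\varphi$ be a solution for $D+\mathbf V(n)$ on $\Gamma^\circ$. For a pair, raising $\varphi(V_\alpha)$ cannot decrease what $R_1$ and $R_2$ receive. We raise it to the largest value at which $V_\alpha$ sends at most $u_\alpha$ chips. Then $\varphi(V_\alpha)=\lfloor u_\alpha/2\rfloor\ell_\alpha+O(1)$ for every class. Let $\beta$ be the class of $n$, and set
\[
\varphi(P)=t=\varphi(V_\beta)+u_\beta\delta'_\beta=\tau(n)+O(1).
\]
Along $PV_\beta$ exactly $u_\beta$ chips are sent and received.

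For $\alpha\neq\beta$, Lemma~\ref{lem:order} gives $\tau_\alpha(u_\alpha)\ll t\ll\tau_\alpha(u_\alpha+1)$. So $(t-\varphi(V_\alpha))/\delta'_\alpha>u_\alpha$. If this ratio is at most $u_\alpha+1$, as it always is for a singleton, then $P$ sends $u_\alpha+1$ chips and $V_\alpha$ receives at least $u_\alpha$. Otherwise we raise $\varphi(V_\alpha)$ further, to
\[
t-(u_\alpha+1)\delta'_\alpha\ll\lfloor(u_\alpha+1)/2\rfloor\ell_\alpha .
\]
Then exactly $u_\alpha+1$ chips pass from $P$ to $V_\alpha$, and $V_\alpha$ sends at most $2\lfloor(u_\alpha+1)/2\rfloor$ along its long edges. In total $P$ sends $\sum_\alpha(u_\alpha+1)-1=n$ chips. So $\varphi$ is a solution for $D+nP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Let $\mathcal A$ be the set of core vertices. The components of $\Gamma\setminus\mathcal A$ are the open edges of the core and one component containing $P$. The ends of the latter are the vertices $R_1,R_2$ of the pairs and the inputs of the singletons. These are distinct. Indeed, such a vertex is the output of its body only for a singleton with empty word, and there is at most one of those, since it satisfies $F=m+2i$. So the closure of this component is a tree, and Theorem~\ref{thm:luo} applies to $\mathcal A$.

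Let $m-1\leq n<F/2$, and let $(X,\mu)$ be $(0,\nu)$ or $(Z,\nu^*)$. Lemma~\ref{lem:circ}(2) and Proposition~\ref{prop:transfer} give $\rk(X+nP)\leq\mu(n)$. The reverse inequality is trivial for $n=m-1$. For $n\geq m$ it follows from Lemma~\ref{lem:circ}(1) with $d=\mu(n)$, Proposition~\ref{prop:transfer}, and Theorem~\ref{thm:luo}. Lemma~\ref{lem:circ}(3) and Proposition~\ref{prop:transfer} show that $Z-P$ is not winnable. By Lemmas~\ref{lem:canonical} and~\ref{lem:half}, we conclude that $H(P)=S$.
\end{proof}

\section{Numerical semigroups}\label{sec:semigroups}

\subsection{Proof of the Main Theorem}
Let $S$ be a numerical semigroup of multiplicity $m$ and Frobenius number $F$.

Suppose first that $F\geq2m-1$, and add to $S$ all integers in $(F-m,F)$. Each of them is at least $m$, and its sum with any integer that is at least $m$ exceeds $F$. The enlarged set is therefore a numerical semigroup with Frobenius number $F$. It is $m$-admissible, so Theorem~\ref{thm:adm} applies. If $F<2m-1$, then $S$ has no positive element up to $F-m$. So outside $(F-m,F)$ it agrees with the $1$-admissible semigroup $\{0\}\cup(F+1+\N)$. This proves the first assertion.

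In case (1) we have $d\leq m$, because $F-m\notin S$. Hence $S$ is $d$-admissible, and Theorem~\ref{thm:adm} applies again.

In case (2) we may assume that $m\geq3$, since semigroups of multiplicity $2$ are $2$-admissible. The set $S'=S\setminus\{F+m\}$ is an $m$-admissible numerical semigroup with Frobenius number $F'=F+m$. Carry out the construction of Section~\ref{sec:assembly} for $S'$, but with the initial link replaced by the single point $Q$. The symbols $\nu,\nu^*,Z$ now refer to $S'$. The genus of the resulting graph $\Gamma$ is the number of gaps of $S$, and
\[
K_\Gamma\sim Z-2Q+(F'-1)P .
\]
The proofs of Lemma~\ref{lem:circ} and Proposition~\ref{prop:transfer} remain valid without the initial link. So $\rk(nP)=\nu(n)$ for $0\leq n<F'/2$, as before. We claim that
\begin{equation}\label{eq:debt}
\rk(Z-2Q+nP)=\nu^*(n)-1\qquad\text{for }m-1\leq n<F'/2 .
\end{equation}

For $n=m-1$, consider $Z+\mathbf V(n)$. By (B3), each non-exceptional body has yield at most $0$ at $Q$. By (B4), the exceptional chain has yield at most $1$, since a single chip cannot cross a link. So $Z-2Q+nP$ is not winnable.

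For $n\geq m$, the lower bound in \eqref{eq:debt} follows from Lemma~\ref{lem:circ}(1) with $d=\nu^*(n)-1$. For the upper bound, note that $m\in S'$. The class of $0$ is therefore a pair with $a=0$, and it has $u_\alpha(n)\geq2$. By Section~\ref{sec:second}, the divisor $E$ in Lemma~\ref{lem:circ}(2) contains the tip $T$ of a pendant link at $Q$. Subtracting $T$ has the same effect as subtracting $2Q$. Hence $Z-2Q+nP-(E-T+x_0)$ is not winnable, and $E-T+x_0$ has degree $\nu^*(n)$. This proves \eqref{eq:debt}.

Compared with Lemma~\ref{lem:half}, both the genus and the ranks in \eqref{eq:debt} have dropped by one. Riemann--Roch thus gives $\rk(nP)=\nu(n)$ for all $0\leq n\leq F'-m=F$. So $H(P)$ agrees with $S$ on $[0,F]$. The two sets have the same number of gaps, and therefore $H(P)=S$. \qed

\subsection{Families that are realized exactly}
The Ap\'ery set of a numerical semigroup of multiplicity $m$ consists of its least element in each residue class modulo $m$. Its largest element is $F+m$. The next corollary shows that the pattern of relations $w+w'=w''$ in the Ap\'ery set is never an obstruction.

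\begin{corollary}
Let $S\neq\N$ be a numerical semigroup of multiplicity $m$, and let $k>m$ be coprime to $m$. Then $m\N+kS$ is the Weierstrass set of a vertex of a simple graph. It has multiplicity $m$, and its Ap\'ery set is $k$ times that of $S$.
\end{corollary}

\begin{proof}
Multiplication by $k$ permutes the residues modulo $m$, which gives the second assertion. The two largest elements of the new Ap\'ery set differ by at least $k$. So the two largest gaps of $m\N+kS$ differ by $m$, and case (1) of the Main Theorem applies.
\end{proof}

A numerical semigroup has maximal embedding dimension if every nonzero element of its Ap\'ery set is a minimal generator.

\begin{corollary}
Every numerical semigroup of maximal embedding dimension is the Weierstrass set of a vertex of a simple graph. In particular, for every numerical semigroup $S$ and every $s\in S_+$, there is a simple graph with a vertex $P$ such that $H(P)\setminus\{0\}=s+S$.
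\end{corollary}

\begin{proof}
The semigroup $\N$ occurs on a tree, and otherwise the first assertion is an instance of case (2). The semigroup $\{0\}\cup(s+S)$ has multiplicity $s$. A sum of two of its nonzero elements remains in it after subtracting $s$, so no such sum lies in its Ap\'ery set. It therefore has maximal embedding dimension.
\end{proof}

\begin{remark}
Condition (A3) cannot simply be dropped from our argument. A gap $F-p$ with $0<p<m$ requires $Z+pP$ to have positive rank. With so few chips at $P$, the inputs of the bodies need not be reached at all, and (B2) gives no information. A construction that also controls $\rk(Z+nP)$ for $0<n<m-1$ is what remains to be found in order to realize every numerical semigroup.
\end{remark}

\end{document}
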